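\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\AB}{\textsc{($a$:$b$)-coloring}}
\newcommand{\LAB}{\textsc{List ($a$:$b$)-coloring}}
\newcommand{\EC}{\textsc{Exact Cover}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Os}{O^\star}
\DeclareMathOperator{\poly}{poly}

\title{The exponent of multicoloring, without ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ($a$:$b$)-coloring gives every vertex of a graph $b$ out of $a$ colors so that no color appears at both ends of an edge. Nederlof's algorithm decides whether one exists in time $\Os((b+1)^n)$. Bonamy, Kowalik, Pilipczuk, Soca\l a and Wrochna proved that running time $f(b)\cdot 2^{o(\log b)\cdot n}$ would contradict the Exponential Time Hypothesis (ETH). Since the refutation of ETH, this is no longer an obstacle.

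We strengthen their theorem so that it becomes an obstacle again, and we obtain the sharp constant in the exponent. Running time $f(b)\cdot b^{cn}$ would solve \EC{} with $N$ elements and $N^{2-\delta}$ sets in time $2^{(2c+\eps)N}$. On the other hand, we give an unconditional algorithm with running time $\Os((13\sqrt{\mu})^n)$, where $\mu=\min(b,a-2b)$. So $c=1/2$ is attained, and any smaller $c$ beats $2^N$. We prove the same threshold for every fixed ratio $a/b>2$ by a reduction from CNF formulas of length $N^{1+\delta}$. The main tool is an extension of Lindstr\"om's detecting matrices in which every coin has many disjoint, interchangeable columns.
\end{abstract}

\section{Introduction}

In the \AB{} problem, also called \emph{multicoloring}, the input is an $n$-vertex graph $G$ and integers $a\ge b\ge1$. The question is whether the vertices can be given $b$-element subsets of a palette of size $a$ so that neighbors get disjoint subsets. Equivalently, we look for a homomorphism from $G$ to the Kneser graph $KG_{a,b}$, the disjointness graph of these subsets. The case $b=1$ is ordinary coloring.

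Nederlof~\cite{Ned} solved the problem in time $\Os((b+1)^n)$, where $\Os$ hides factors polynomial in $n$ and $a$. One can also write it as an integer program with $n+1$ constraints and a variable for each independent set. The algorithm of Jansen and Rohwedder~\cite{JR} then takes time $\Os(n^{(1/2+o(1))n})$. Bonamy et al.~\cite{BKPSW} showed that an $f(b)\cdot2^{o(\log b)\cdot n}$ algorithm would contradict ETH, already for $a=\Theta(b^2\log b)$. Knop, Pilipczuk and Wrochna~\cite{KPW} carried the method over to integer programs. Both reductions lose a constant factor in the exponent.

In October 2026, two preprints~\cite{OAI,Cla} gave $2^{o(N)}$ algorithms for $k$-SAT with $N$ variables, for every fixed $k$; see also Gaspers~\cite{Gas}. Thus ETH is false, and \AB{} takes time $2^{o(n)}$ for every fixed pair $(a,b)$. None of our proofs uses these algorithms, but they determine which reductions still carry information.

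For \EC{} on $N$ elements (partition the universe into sets from a given family), subexponential algorithms are now known for sets of size $o(\log N)$. The base $2$ has been improved for sets of size up to $0.0169\log N$. Both results are due to Chen, Mao and Zhang~\cite{CMZ}; see also~\cite{KKN}. We know of no $(2-\eps)^N$ algorithm for $N^{1.9}$ sets of arbitrary size. Nor do we know of one for CNF formulas of unrestricted width and length $N^{1+\delta}$, for any fixed $\delta>0$.

\paragraph*{Our contribution.}
We start from these problems instead of \textsc{3-SAT}. In an exponent of $b$, the term $o(1)$ refers to $b\to\infty$.

\begin{theorem}\label{th:main}
Let $c\ge0$. Suppose that \AB{} can be solved in time $\Os(f(b)\cdot b^{(c+o(1))n})$ for some function $f$. Then for all $\delta,\eps>0$, \EC{} with $N$ elements and at most $N^{2-\delta}$ sets can be solved in time $O(2^{(2c+\eps)N})$.
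\end{theorem}

For $c=0$ the premise is that of~\cite{BKPSW}. Their conclusion, the failure of ETH, already follows from the case of $O(N)$ sets. For every $c<1/2$ we obtain an improvement over the $2^N$ dynamic program. The value $c=1/2$ can be attained.

\begin{theorem}\label{th:alg}
For $a>2b$ and $\mu=\min(b,a-2b)$, \AB{} can be solved deterministically in time $\Os((13\sqrt\mu)^n)$.
\end{theorem}

For $a\le2b$ the problem is polynomial. Theorem~\ref{th:alg} halves the exponent of Nederlof's bound as $b\to\infty$. For $a=2b+O(1)$ it gives a base independent of $b$.

The palette in Theorem~\ref{th:main} grows with $n$, as it now must when $b$ is fixed. If $b$ may grow too, the threshold $1/2$ appears at every nontrivial ratio $a/b$.

\begin{theorem}\label{th:ratio}
Fix a rational $\rho>2$ and $c\ge0$. Suppose that instances of \AB{} with $a=\rho b$ can be solved in time $\Os(b^{(c+o(1))n})$, or in time $\Os(n^{(c+o(1))n})$. Then for every $\eps>0$ there is $\delta>0$ such that satisfiability of CNF formulas with $N$ variables and length at most $N^{1+\delta}$ can be decided in time $2^{((2+\eps)c+o(1))N}$.
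\end{theorem}

If we give up the constant, we can treat all formulas of polynomial length in the version with lists. We can also treat ratios that tend to $2$.

\begin{theorem}\label{th:list}
Suppose that \LAB{} can be solved in time $\Os(2^{o(\log b)\cdot n})$. Then for every $C$, satisfiability of CNF formulas with $N$ variables and at most $N^C$ clauses can be decided in time $2^{o(N)}$.
\end{theorem}

\begin{theorem}\label{th:mu}
Let $\gamma>0$, and let $a(n),b(n)$ be polynomial-time computable functions with $\mu=\min(b,a-2b)\ge n^\gamma$ and $a\le n/\log^2n$ for large $n$. Suppose that \AB{} with these parameters can be solved in time $2^{o(\log\mu)\cdot n}$. Then for some $\delta>0$, \EC{} with $N$ elements and at most $N^{1+\delta}$ sets can be solved in time $2^{o(N)}$.
\end{theorem}

An instance of $k\times k$ \textsc{Clique} can be written as a CNF formula with $k\lceil\log k\rceil$ variables and $O(k^4)$ clauses. So Theorem~\ref{th:list} is a lower bound under the hypothesis that this problem has no $k^{o(k)}$ algorithm, which is one of the proposed replacements for ETH; see~\cite{Agg,PW}.

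The hardness results are unconditional reductions, and they are lower bounds only as long as their conclusions remain out of reach. The size restrictions in Theorems~\ref{th:main}, \ref{th:ratio} and~\ref{th:mu} make the corresponding assumptions stronger than the usual conjectures about instances of arbitrary size. We do not know how to remove these restrictions; note that an $n$-vertex graph stores fewer than $n^2$ bits. We also leave open the sharp constant in Theorem~\ref{th:mu}.

As in~\cite{BKPSW}, one vertex has to verify about $\log b$ bits. Lindstr\"om's detecting matrices~\cite{Lin} allow $\frac12\log b$ bits per vertex. However, a color contributes only $0$ or $1$ to a vertex, while economical encodings of hard problems need large coefficients. We therefore give each coin of Lindstr\"om's weighing problem many pairwise disjoint columns, called \emph{tokens}, all of which count for that coin. A single color can then contribute the number $y$ by covering $y$ tokens. A second ingredient removes lists with $O(a\log a)$ auxiliary vertices, where~\cite{BKPSW} attach a whole Kneser graph. This lets $b$ be almost as large as $n$.

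\paragraph*{Outline.}
Section~\ref{s:pre} collects the tools, including token families. The algorithm is in Section~\ref{s:alg}, and Theorem~\ref{th:main} is proved in Section~\ref{s:fixed}. Section~\ref{s:list} constructs instances with lists and proves Theorem~\ref{th:list}. Section~\ref{s:nolist} removes the lists and proves Theorems~\ref{th:ratio} and~\ref{th:mu}.

\section{Preliminaries}\label{s:pre}

\paragraph*{Notation.}
We write $[k]=\{0,\dots,k-1\}$, and $\one_X$ for the indicator vector of $X$. Logarithms are binary. The \emph{length} of a formula is its number of literal occurrences. An instance \emph{reduces to a disjunction} of instances if it is positive exactly when one of them is. In all reductions $N$ is sufficiently large.

\paragraph*{Lists and demands.}
In \LAB{} every vertex $v$ must take its colors from a given list $L(v)$. A \emph{nonuniform instance} $(G,L,\beta)$ asks for $\beta(v)\ge0$ colors at $v$ instead of $b$. We may assume $\beta(v)\le|L(v)|$. A coloring with at least $\beta(v)$ colors at each $v$ suffices, since extra colors can be dropped.

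\paragraph*{Kneser graphs.}
We need two classical facts, due to Katona~\cite{Kat} and Stahl~\cite{Sta}. An \emph{arc} of a cyclic order is a set of $b$ consecutive points.

\begin{lemma}\label{l:kat}
In a cyclic order on $a\ge2b$ points, a pairwise intersecting family has at most $b$ arcs. If $a>2b$ and it has exactly $b$, then it consists of all arcs through one point.
\end{lemma}
\begin{proof}
Let $A_i$ be the arc starting at $i$. Rotate so that the family contains $A_0$ but not $A_{-1}$. The other arcs meeting $A_0$ form pairs $A_{i-b},A_i$ of disjoint arcs, for $1\le i<b$. This gives the bound. In case of equality each pair has a member in the family, so $A_{b-1}$ is a member. If $a>2b$ and $A_i$ is a member with $2\le i<b$, then $A_{i-b-1}$ is not, so $A_{i-1}$ is. Hence the family is $A_0,\dots,A_{b-1}$.
\end{proof}

In particular, for $a\ge2b$, giving $b$ colors to every vertex of $KG_{a,b}$ requires at least $a$ colors.

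\begin{lemma}\label{l:walk}
For $s\ge1$, the graph $KG_{2b+s,b}$ has a walk with exactly $2h+1$ edges from $X$ to $Y$ if and only if $|X\cap Y|\le hs$.
\end{lemma}
\begin{proof}
Two sets have a common neighbor exactly when their union has size at most $b+s$. So two steps amount to replacing at most $s$ elements. To reach a neighbor of $Y$ it is necessary and sufficient to replace the elements of $X\cap Y$ by elements outside $Y$.
\end{proof}

\paragraph*{Average-free sets.}
The following is Behrend's construction~\cite{Beh}. We take its use for checking that many copies of a value agree from Abboud et al.~\cite{ABHS}.

\begin{lemma}\label{l:beh}
For every $\eta\in(0,1)$ there is $\theta\in(0,1/4]$ such that for all large $R$ and integers $1\le D\le R^\theta$ one can construct, in time $\poly(R)$, a set $Y$ of at least $R^{1-\eta}$ positive integers, each at most $R/D$, with the following property. If $y_0,\dots,y_k\in Y$ and $y_1+\dots+y_k=k'y_0$ with $k,k'\in\{0,\dots,D\}$, then all $y_i$ equal $y_0$.
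\end{lemma}
\begin{proof}
Fix $d\ge3$ and $\theta$ with $(d-2)(\frac1{d+2}-\theta)>1-\eta$. Put $q=\lfloor R^{1/(d+2)}/(2D)\rfloor$ and $B=2Dq$. Some sphere around the origin contains at least $q^{d-2}/d\ge R^{1-\eta}$ points $x\in[q]^d$. Let $Y$ consist of the numbers $1+\sum_{i=1}^dx_iB^i$ for these points. They are less than $B^{d+1}\le R/D$. Sums of at most $D$ of them have no carries in base $B$. So the equation gives $k=k'$, and for $k>0$ it expresses a point of the sphere as an average of points of the sphere. These points must coincide.
\end{proof}

\paragraph*{Detecting families with tokens.}

\begin{definition}
A \emph{token family} on a set $Z$ consists of nonempty sets $C_{j,i}\subseteq Z$, for $j\in[t]$ and $i\in[R]$. For each $j$, the sets $C_{j,i}$ are pairwise disjoint and have equal size; they are the \emph{tokens} of \emph{counter} $j$. Given integer weights $y_{j,i}$, the \emph{total} of counter $j$ is $\sum_iy_{j,i}$. The family is \emph{detecting} if
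\[
\sum_{j,i}y_{j,i}\one_{C_{j,i}}=0
\]
implies that all totals are zero. It is \emph{weakly detecting} if this implication holds whenever all totals lie between $-R$ and $R$.
\end{definition}

The next proof is in the spirit of Bshouty's Fourier-analytic construction of detecting matrices~\cite{Bsh}.

\begin{lemma}\label{l:tok}
For every $\eta\in(0,1/2)$ and every sufficiently large power of two $m$, one can construct in time $\poly(m)$ a detecting token family on $m$ points with $\lceil(1-\eta)m\rceil$ counters and at least $m^{1/2-\eta}$ tokens per counter. All token sizes are powers of two.
\end{lemma}
\begin{proof}
Let $m=2^\ell$, $Z=\FF_2^\ell$ and $h=\lceil\ell^{2/3}\rceil$. Let $J$ be the set of vectors whose Hamming weight differs from $\ell/2$ by at most $h$. By Chebyshev's inequality, $|J|=(1-o(1))m$.

For $j\in J$, greedily choose a maximal subspace $W_j$ that contains $j$, is supported inside the support of $j$, and has no nonzero vector of weight at most $2h$. By maximality, every vector supported inside the support of $j$ is within distance $2h$ of $W_j$. Hence
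\[
|W_j|\ge 2^{\ell/2-h}/(\ell+1)^{2h}=m^{1/2-o(1)}.
\]
Every $x\in W_j\setminus\{j\}$ has weight $|j|-|x+j|<\ell/2-h$. Thus $W_j\cap J=\{j\}$.

The tokens of counter $j$ are the $|W_j|/2$ cosets of $W_j^\perp$ contained in $j^\perp$. For such a coset $C$ and $j'\in J$,
\[
\sum_{z\in C}(-1)^{j'\cdot z}=
\begin{cases}|W_j^\perp|&\text{if }j'=j,\\0&\text{otherwise,}\end{cases}
\]
because $j'\notin W_j$ in the second case. So the inner product of a weighted sum of tokens with the character of $j$ is $|W_j^\perp|$ times the total of counter $j$. This proves detection. Finally, discard surplus counters and tokens.
\end{proof}

\begin{corollary}\label{c:tok}
Let $e=1/(2\eta)-1$ be a positive integer, let $m$ be a large power of two, and put $R=\lfloor m^\eta\rfloor-1$. One can construct in time $\poly(m)$ a weakly detecting token family on $m$ points with $e\lceil(1-\eta)m\rceil$ counters, $R$ tokens per counter, and $O(\log m)$ different token sizes.
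\end{corollary}
\begin{proof}
Replace each counter of Lemma~\ref{l:tok} by $e$ counters. For $i\in[e]$, each token of the $i$-th new counter is a union of $(R+1)^i$ old tokens. This needs $(R+1)^e-1\le m^{1/2-\eta}$ old tokens, so none has to be used twice. If a weighted sum of new tokens vanishes, the new totals $T_i$ satisfy $\sum_i(R+1)^iT_i=0$. The first nonzero $T_i$ would be divisible by $R+1$, which is impossible when $|T_i|\le R$.
\end{proof}

The reductions use many disjoint copies of one token family. We call a copy of $Z$ a \emph{block}, and its points \emph{rows}.

\section{A faster algorithm}\label{s:alg}

Following Eisenbrand and Weismantel~\cite{EW} and Jansen and Rohwedder~\cite{JR}, we keep only partial solutions close to a line segment. For multicoloring, the classical greedy rearrangement in the Euclidean norm bounds the distance in terms of $\mu$.

\begin{proof}[Proof of Theorem~\ref{th:alg}]
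We may assume that $G$ is connected and not bipartite. We associate with every independent set $I$ a vector $\psi(I)\in\{0,1\}^n$ such that independent sets $I_1,\dots,I_a$ are the classes of an ($a$:$b$)-coloring if and only if
\begin{equation}\label{e:psi}
\psi(I_1)+\dots+\psi(I_a)=\mu\one.
\end{equation}
If $\mu=b$, take $\psi(I)=\one_I$. Otherwise let $T$ be a spanning tree together with an edge closing an odd cycle. Let $\psi(I)$ indicate which of the $n$ edges of $T$ have no end in $I$. If $v$ lies in $k_v$ of the sets, then \eqref{e:psi} says that $k_u+k_v=2b$ for every edge $uv$ of $T$. Since $T$ is connected and has an odd cycle, this means that all $k_v$ equal $b$.

Suppose \eqref{e:psi} holds, and put $w_i=\psi(I_i)-\frac\mu a\one$. Then $\sum_iw_i=0$ and $\sum_i\|w_i\|^2=n\mu(1-\mu/a)\le n\mu$. Order the vectors greedily. If those chosen so far sum to $x$, the remaining ones sum to $-x$, so one of them has $\langle x,w_i\rangle\le0$; take it next. Then $\|x+w_i\|^2\le\|x\|^2+\|w_i\|^2$, so every prefix sum has norm at most $\sqrt{n\mu}$.

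The algorithm starts with $S_0=\{0\}$. It lets $S_i$ consist of all vectors $x+\psi(I)$, with $x\in S_{i-1}$ and $I$ independent, that lie within distance $\sqrt{n\mu}$ of $\frac{i\mu}a\one$. By the above, a coloring exists if and only if $\mu\one\in S_a$.

The unit cubes centered at the points of $S_i$ lie in a ball of radius $\sqrt n(\sqrt\mu+\frac12)$. The unit ball has volume at most $(2\pi e/n)^{n/2}$, so
\[
|S_i|\le\bigl(\sqrt{2\pi e}\,(\sqrt\mu+\tfrac12)\bigr)^n\le(6.5\sqrt\mu)^n.
\]
Each point is extended in at most $2^n$ ways.
\end{proof}

\section{Hardness for fixed $b$}\label{s:fixed}

\subsection{Compressing \EC}\label{s:comp}

Consider an instance with $N$ elements and at most $M$ nonempty sets, where $N\le M\le N^2$. Put $w=\lceil\log^2N\rceil$ and $\Delta=\lceil w^2M/N\rceil$.

\begin{lemma}\label{l:prep}
In time $2^{O(N/\log N)}$ the instance reduces to a disjunction of subinstances in which every set has size at most $w$ and every element lies in at most $\Delta$ sets.
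\end{lemma}
\begin{proof}
Call a set large if its size exceeds $w$. Call an element heavy if it lies in more than $\Delta$ sets that are not large. There are at most $N/w$ heavy elements. So an exact cover has at most $2N/w$ sets that are large or contain a heavy element. Try every choice of at most $2N/w$ disjoint sets that cover the heavy elements. Delete the covered elements, all sets meeting them, and all large sets.
\end{proof}

Fix such a subinstance. Take the family of Lemma~\ref{l:tok}, with $t=\lceil(1-\eta)m\rceil$ counters, and put $q=\lfloor(\frac12-\eta)\log m\rfloor$. Each element shares a set with fewer than $w\Delta$ others. Color the elements greedily with $w\Delta$ colors so that no set contains two of the same color. Cut the color classes into parts of size $tq$, and fill each of the at most $w\Delta$ incomplete parts with new elements, adding a singleton set for each. Call the resulting equivalent instance $(U,\mathcal F)$.

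Give each part its own block, and name its elements by the pairs $(j,i)\in[t]\times[q]$. Element $e=(j,i)$ receives $2^i$ tokens of counter $j$, with no token given out twice. Let $\hat e$ be their union. For $S\in\mathcal F$ put $\hat S=\bigcup_{e\in S}\hat e$; this union is disjoint. We say that $S$ \emph{touches} the blocks that $\hat S$ meets. Its \emph{type} is the pair $(|S|,|\hat S|)$. Finally, let $d=\sum_{e\in U}\one_{\hat e}$. Every entry of $d$ is at most $t\le m$, and the number of rows is at most
\begin{equation}\label{e:rows}
\frac m{tq}N+w\Delta m=(2+O(\eta))\frac N{\log m}+w\Delta m.
\end{equation}

The next lemma uses powers of two as in the reduction to \textsc{Subset Sum} by Cygan et al.~\cite{Cyg}.

\begin{lemma}\label{l:comp}
A multiset $\mathcal M$ of members of $\mathcal F$ is an exact cover if and only if $\sum_{S\in\mathcal M}\one_{\hat S}=d$ and $\sum_{S\in\mathcal M}|S|=|U|$.
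\end{lemma}
\begin{proof}
An exact cover satisfies both equations. Conversely, let $x_e$ be the number of times $e$ is covered. The first equation says $\sum_e(x_e-1)\one_{\hat e}=0$. By detection, $\sum_i2^ix_{(j,i)}=2^q-1$ for each counter $j$ of each block. Merging two equal powers of two shortens a sum, so the binary expansion is the unique shortest representation of a number as a sum of such powers. Hence $\sum_ix_{(j,i)}\ge q$, with equality only if all terms are $1$. The second equation forces equality everywhere.
\end{proof}

\subsection{Selecting the sets}

For the rest of this section, $\delta\in(0,1)$ is fixed, $M=N^{2-\delta}$, and $b=m$ is a large constant. Thus $\Delta\le N^{1-\delta/2}$. We cannot afford a vertex for each set, so a set will be named by $r=\lceil16/\delta\rceil$ vertices. We use the Ruzsa--Szemer\'edi packing of cliques, as Dell and van Melkebeek do in~\cite{DvM}.

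Choose a prime $p$ with $N^{1-\delta/8}\le p\le2N^{1-\delta/8}$. Lemma~\ref{l:beh}, with $R=p$ and $D=r$, gives a set $Y$ of at least $N^{1-\delta/4}$ integers in $[1,p/r]$. A \emph{line} is a set $\{(i,x+iy):i\in[r]\}\subseteq[r]\times\FF_p$ with $x\in\FF_p$ and slope $y\in Y$. Two lines share at most one point.

\begin{lemma}\label{l:lines}
In polynomial time one can assign distinct lines to the members of $\mathcal F$ so that the following holds. For every $S\in\mathcal F$ and every block, some point of the line of $S$ lies on no line of another set touching that block.
\end{lemma}
\begin{proof}
At most $tq\Delta$ sets touch a block. Greedily partition $\mathcal F$ into classes of at most $p$ sets so that no two sets in a class touch a common block. This needs $O(w\Delta+|\mathcal F|/p)\le|Y|$ classes. Give each class its own slope $y$. The $k$-th set of the class gets the line with this slope and $x=g(y)+k$, where $g$ is a random polynomial over $\FF_p$ of degree at most $r$. The lines are distinct, lines in one class are disjoint, and any $r+1$ values of $g$ are independent and uniform.

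Suppose the condition fails for $S$ and some block. Then the $r$ points of its line lie on the lines of $r$ different sets touching the block. These sets and $S$ belong to $r+1$ different classes. The probability of failure is therefore at most $(tq\Delta/p)^r\le N^{-\delta r/4}\le N^{-4}$. There are at most $N^3$ pairs of a set and a block, so some $g$ works. We find it by trying all $p^{r+1}$ polynomials.
\end{proof}

The \emph{address} of $S$ is the set of triples $(\tau,i,z)$, where $\tau$ is the type of $S$ and $(i,z)$ lies on its line. Triples occurring in addresses are \emph{selectors}. There are $O(w^2p)$ of them. Define a graph $G$ on the rows and selectors as follows.
\begin{enumerate}
\item The rows form an independent set.
\item Two selectors are adjacent unless some address contains both.
\item A selector $\sigma$ and a row $u$ are adjacent unless $u\in\hat S$ for some $S$ whose address contains $\sigma$.
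\end{enumerate}
The selectors with second coordinate $i$ form a clique $K_i$. The address of $S$ together with $\hat S$ is an independent set.

\begin{lemma}\label{l:addr}
An independent set meeting all of $K_0,\dots,K_{r-1}$ consists of the address of some $S\in\mathcal F$ and a subset of $\hat S$.
\end{lemma}
\begin{proof}
Any two of its selectors share an address, so they have the form $(\tau,i,z_i)$ with a common $\tau$. Modulo $p$ we have $z_i-z_{i-1}=y_i$ and $z_{r-1}-z_0=(r-1)y_0$ for some $y_0,\dots,y_{r-1}\in Y$. By the size bound on $Y$, the equation $y_1+\dots+y_{r-1}=(r-1)y_0$ holds over the integers. Hence all $y_i$ are equal, and the selectors form the address that contains the first two of them. Let it be the address of $S$.

For a row $u$ of the independent set, take the selector given by Lemma~\ref{l:lines} for $S$ and the block of $u$. It is not adjacent to $u$, so $u\in\hat S$.
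\end{proof}

Give each row $u$ the demand $d(u)$. Call demands $\beta$ on the selectors \emph{admissible} if they have the same sum $a_0$ on every $K_i$, and
\begin{equation}\label{e:adm}
\sum_{(\tau,0,z)\in K_0}\beta(\tau,0,z)\,\tau=\Bigl(|U|,\sum_ud(u)\Bigr).
\end{equation}
Then $a_0\le|U|$, and all admissible choices can be listed in time $2^{O(w^2p\log N)}=2^{o(N)}$.

\begin{lemma}\label{l:ec}
An exact cover exists if and only if some admissible demands can be met with $a_0$ colors.
\end{lemma}
\begin{proof}
Given an exact cover, use one color for each of its sets $S$, placing it on $\hat S$ and on the address of $S$. The resulting demands are admissible.

Conversely, with $a_0$ colors every color must appear on every $K_i$. Lemma~\ref{l:addr} gives a multiset $\mathcal M$ with $\sum_{S\in\mathcal M}\one_{\hat S}\ge d$. By \eqref{e:adm}, the two sides have the same sum of entries, and $\sum_{S\in\mathcal M}|S|=|U|$. Lemma~\ref{l:comp} applies.
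\end{proof}

\subsection{The uniform case}

We equalize the demands with filling colors, as in~\cite{BKPSW}, but without using lists.

\begin{lemma}\label{l:unif}
Let $G$ have demands $\beta\le b$, and let the vertices with $\beta(v)<b$ be partitioned into $k$ independent sets. By adding $k\binom{3b}b$ vertices one can construct a graph that is $(a_0+3bk:b)$-colorable if and only if the demands can be met with $a_0$ colors.
\end{lemma}
\begin{proof}
Add one copy of $KG_{3b,b}$ for each independent set, and join different copies completely. A vertex of demand $b$ is joined to all new vertices. Any other vertex $v$ is joined to all copies except its own, and in its own copy to the $b$-subsets of $[2b+\beta(v)]$.

If the demands can be met, color each copy canonically with $3b$ fresh colors. A vertex $v$ of demand less than $b$ additionally takes the last $b-\beta(v)$ colors of its copy.

Conversely, consider a coloring of the new graph. By Lemma~\ref{l:kat}, for $2b\le i\le3b$ the subsets of $[i]$ in a copy use at least $i$ colors. These sets of colors are nested. So we can mark exactly $3b$ colors of each copy such that, for every such $i$, at least $i$ of them appear on subsets of $[i]$. Different copies use different colors, so exactly $a_0$ colors are unmarked. Every $v\in V(G)$ has at most $b-\beta(v)$ marked colors, and hence at least $\beta(v)$ unmarked ones.
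\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take each subinstance from Lemma~\ref{l:prep} and each admissible choice of demands. Replace a selector of demand $\beta$ by a clique of $\lceil\beta/b\rceil$ copies with the same neighbors. Split $\beta$ among them so that all but at most one have demand $b$. This preserves colorability and leaves at most $r|U|/b+O(w^2p)$ selectors.

The vertices of demand less than $b$ are covered by the independent set of rows and $O(w^2p)=o(N)$ singletons. Apply Lemma~\ref{l:unif}. By \eqref{e:rows} and Lemma~\ref{l:ec}, we have reduced the input in time $2^{o(N)}$ to a disjunction of \AB{} instances with $a=O(N)$ and
\[
n\le\Bigl(\frac{2+O(\eta)}{\log b}+\frac rb\Bigr)N+o(N).
\]
Choose $\eta$ small and then $b$ large. Then $f(b)$ is a constant, and the assumed algorithm solves all these instances in total time $O(2^{(2c+\eps)N})$.
\end{proof}

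\section{Hardness of \LAB}\label{s:list}

\subsection{Choice systems}

A \emph{choice system} has a set of rows, a nonnegative integer target vector $d$ on the rows, and a set of \emph{items}. Item $i$ has a set of rows $T_i$, its \emph{territory}, and a collection of subsets of $T_i$, its \emph{options}. A solution picks one option for each item so that every row $u$ is covered exactly $d(u)$ times.

A \emph{layout} partitions the items into \emph{batches} and gives each item one of $p$ colors. Each batch has its own set of \emph{selectors}, and each selector $\sigma$ has a set of rows $N_\sigma$. Every option is assigned a selector from the batch of its item, and every selector is used. We require the following.
\begin{itemize}
\item[(L1)] Items of the same color lie in different batches and have disjoint territories.
\item[(L2)] If an option $O$ of item $i$ has selector $\sigma$, then $N_\sigma\cap T_i=O$, and $N_\sigma\cap T_{i'}=\emptyset$ for every other item $i'$ of the same color.
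\item[(L3)] Options with the same selector $\sigma$ have the same size, denoted $|\sigma|$.
\end{itemize}

\begin{lemma}\label{l:choice}
A choice system with a layout that has $p$ colors and $S$ selectors reduces to a disjunction of nonuniform instances with $p$ colors, in time $(p+1)^S$ times a polynomial. Their vertices are the rows and the selectors. The rows are independent, and selectors are adjacent only within batches.
\end{lemma}
\begin{proof}
Make the selectors of each batch a clique, and join $\sigma$ to $N_\sigma$. The list of $\sigma$ holds the colors of items that have an option with selector $\sigma$. The list of a row $u$ holds the colors of items with $u\in T_i$, and its demand is $|L(u)|-d(u)$. (If this is negative, there is no solution.) Try all selector demands that sum in each batch to the number of its items and satisfy $\sum_\sigma\beta(\sigma)|\sigma|=\sum_ud(u)$.

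In a proper coloring of the selectors, the color of each item appears on exactly one selector of its batch. By (L2), this picks an option for the item. By (L1) and (L2), the number of colors of $L(u)$ that appear on neighbors of $u$ equals the number of picked options containing $u$. So the coloring extends to the rows if and only if each $u$ is covered at most $d(u)$ times. The picked options have total size $\sum_ud(u)$, so they then form a solution. Conversely, a solution defines such a coloring for one of the demand functions tried.
\end{proof}

\subsection{Formulas of nearly linear length}

\begin{lemma}\label{l:sparse}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all sufficiently large $b\le N$. A CNF formula with $N$ variables and length at most $b^\delta N$ reduces in time $2^{N/\log b}\poly(N)$ to a disjunction of nonuniform instances with at most $b^{1-\delta}$ colors. In each of them $V(G)=V_0\uplus V_1$, where $V_1$ is independent, $|V_1|\le(2+\eps)N/\log b$, and $G[V_0]$ has $O(N/b^\delta)$ vertices and edges.
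\end{lemma}
\begin{proof}
Choose a small $\eta$ with $1/(2\eta)$ an integer. Let $m$ be the largest power of two not exceeding $b^{1-22\eta}$. Take the family of Corollary~\ref{c:tok}; it has $t=O(m)$ counters with $R$ tokens each, and $b^{\eta/2}\le R\le b^\eta$. Take $\theta$ and $Y$ from Lemma~\ref{l:beh} with $D=\lfloor R^\theta\rfloor$. Put $q=\lfloor(1-\eta)\log R\rfloor$ and $\delta=\eta\theta/5$. Then $b^{2\delta}q\le D$.

\emph{Preprocessing.}
At most $N/b^\delta$ variables occur more than $b^{2\delta}$ times, and at most $N/b^\delta$ clauses have more than $b^{2\delta}$ literals. Try every assignment to at most $2N/b^\delta$ variables that fixes the former, satisfies the latter, and falsifies no clause. There are $2^{O(N\log b/b^\delta)}$ choices, and every satisfying assignment extends one of them.

In each simplified formula, split the variables into at most $\lceil N/q\rceil$ groups of size at most $q$. A clause meets at most $D$ groups, and a group meets at most $D$ clauses. For each group, encode its assignments $x$ by distinct numbers $y_x\in Y$.

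\emph{The choice system.}
Give each group its own counter, using $t$ counters per block. Since $tq\ge(1-5\eta)\frac m2\log m$, the number of rows is at most $Nm/(tq)+m\le(2+\eps)N/\log b$. Let $d$ be the sum of the indicators of all tokens of these counters. There are two kinds of items.
\begin{itemize}
\item A clause chooses a group $X$, an assignment $x$ of $X$ that satisfies it, and $i\in[D]$. The option is the union of the tokens $iy_x,\dots,(i+1)y_x-1$ of the counter of $X$.
\item A group chooses an assignment $x$ and $i\in\{0,\dots,D\}$. The option is the union of the tokens $iy_x,\dots,R-1$ of its counter.
\end{itemize}
The territory of an item is the union of the blocks whose counters it can use.

Given a satisfying assignment, let every clause choose a group that satisfies it. If $k$ clauses choose $X$, give them the values $i=0,\dots,k-1$, and let $X$ choose $i=k$. Every token is then used once, so we have a solution.

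Conversely, take a solution, and weigh each token of a counter in use by its number of uses minus one. The weighted sum of tokens vanishes. Suppose $X$ chooses $x$ and $i$, and the clauses choosing $X$ use assignments $x_1,\dots,x_k$. The total of its counter is $y_{x_1}+\dots+y_{x_k}-iy_x$. This lies between $-R$ and $R$, since $k,i\le D$. So all totals vanish, and Lemma~\ref{l:beh} gives $x_1=\dots=x_k=x$. Hence the assignments chosen by the groups satisfy every clause.

\emph{The layout.}
There are at most $RN$ items, each with at most $R^2$ options. Altogether the options have $O(R\log m)\le R^2$ different sizes. An item shares a block with at most $Dt(D+1)\le Rm$ items, itself included. By greedy coloring, we split the items into at most $N/R^9+Rm$ batches, each consisting of at most $R^{10}$ items with disjoint territories.

Next color the items greedily so that two items get different colors whenever their batches, possibly equal, use a common block. This needs $p\le R^{10}\cdot Rm\cdot R^{10}\le b^{1-\eta}$ colors. Number the options of each item. The selector of an option is the triple consisting of its batch, its number and its size. Let $N_\sigma$ be the union of the options with selector $\sigma$.

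Conditions (L1) and (L3) are immediate. The first part of (L2) holds because territories in a batch are disjoint, and the second by the choice of colors. A batch has at most $R^4$ selectors, so the selectors span $O(N/R+R^9m)=O(N/b^\delta)$ vertices and edges. Apply Lemma~\ref{l:choice}, with $V_0$ the selectors and $V_1$ the rows. The total time is $2^{O(N\log b/b^\delta)}\poly(N)$.
\end{proof}

\subsection{Formulas of polynomial length}

A variable may now occur more often than a counter has tokens. We distribute its value along a tree of constant depth in which all nodes of one level share three counters.

\begin{proof}[Proof of Theorem~\ref{th:list}]
First apply Schuler's width reduction~\cite{Sch} with $k=\lceil\log^2N\rceil$. Delete tautologies and repeated literals. While some clause has more than $k$ literals, pick $k$ of them and branch: either shorten the clause to these literals, or set them all to false. A branch has at most $N^C$ steps of the first kind and $N/k$ of the second. So we get $2^{O(N/\log N)}$ formulas of width at most $k$.

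Let $m$ be the largest power of two at most $N^{1/30}$, and $Q$ the largest power of two at most $m^{1/9}$. Lemma~\ref{l:tok} gives a detecting family with at least $m/2$ counters of $R=Q^3$ tokens each. Split the variables into groups of size $\log Q$, adding dummy variables if needed, and identify the assignments of a group with $[Q]$. Fix a constant $h\ge1$ with $Q^h\ge N^C$.

For each group $X$, level $e\in\{1,\dots,h\}$ and exponent $g\in\{0,1,2\}$, take a counter $(X,e,g)$. Counters with different pairs $(e,g)$ are placed in different blocks. This needs $O(N/\log N)$ rows. The target $d$ is the sum of their tokens, those of level $e$ taken $Q^{e-1}$ times.

To \emph{report} $x\in[Q]$ for $X$ at level $e$, an item picks $i\in[Q]$ and covers the tokens $ix^g,\dots,(i+1)x^g-1$ of each counter $(X,e,g)$, where $0^0=1$. To \emph{request} $x$, it covers the tokens $Qx^g,\dots,R-1$ of these counters. The items are as follows.
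\begin{itemize}
\item For each $X$ and $e\in[h]$ there are $Q^e$ items. Each chooses $x$, requests it at level $e+1$ and, if $e\ge1$, reports it at level $e$.
\item Each clause chooses a group and an assignment that satisfies the clause, and reports it at level~$h$.
\item Each group has $Q^h$ spare items, which either report any value at level $h$ or cover nothing.
\end{itemize}

Given a satisfying assignment, let all items use its values. Use spare items so that each group has exactly $Q^h$ reports at level $h$. At each level $e$, let each $i\in[Q]$ be picked $Q^{e-1}$ times for each group. This is a solution.

Conversely, a group has exactly $Q^{e-1}$ requests at level $e$. So in any solution, detection gives
\[
\sum_{\text{reports}}x^g=Q\sum_{\text{requests}}x^g\qquad(g=0,1,2)
\]
for each group and level. If all requests equal $x_0$, then $\sum_{\text{reports}}(x-x_0)^2=0$, so all reports equal $x_0$. Level $1$ has a single request. By induction all reports for a group agree, and the formula is satisfiable.

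For the layout, use one batch and give every item its own color. The territory of an item consists of the $O(k)$ blocks whose counters it can use. Number all blocks. The product of the differences between the block numbers in one territory has $O(k^2\log N)$ prime divisors. Hence each item has a prime $\nu\le\poly(\log N)$ modulo which its block numbers are distinct.

The selector of an option records $\nu$ and, for each of the at most six blocks the option meets, the residue of the block and the covered subset of $Z$. The set $N_\sigma$ consists of these subsets, repeated in all blocks with the respective residues. Conditions (L1)--(L3) hold. A covered subset is determined by a counter and an interval, so there are at most $m^2$ of them. Thus there are at most $m^{12}\poly(\log N)\le\sqrt N$ selectors.

Lemma~\ref{l:choice} yields $2^{o(N)}$ nonuniform instances with $n=O(N/\log N)$ vertices and $p=N^{O(1)}$ colors. Put $b=\max(p,N)$ and add $b-\beta(v)$ private colors to each list $L(v)$. The resulting equivalent instances of \LAB{} are solved in time $2^{o(\log b)\cdot n}\poly(N)=2^{o(N)}$.
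\end{proof}

\subsection{Bipartite instances}

Starting from \EC{}, we need no edges between selectors.

\begin{lemma}\label{l:bip}
For $0<\delta\le1/20$, \EC{} with $N$ elements and at most $N^{1+\delta}$ sets reduces in time $2^{o(N)}$ to a disjunction of nonuniform instances on bipartite graphs with $O(N/\log N)$ vertices and at most $N^{8\delta}$ colors.
\end{lemma}
\begin{proof}
Apply Section~\ref{s:comp} with a small constant $\eta$ and with $m$ the largest power of two at most $N^\delta$. Here $\Delta\le N^{2\delta}$, so there are $O(N/\log N)$ rows. There are at most $N^{2\delta}$ types, and a set shares a block with at most $N^{4\delta}$ sets, itself included.

Greedily split $\mathcal F$ into $O(N^{1-\delta})$ batches, each consisting of at most $N^{2\delta}$ sets of one type, no two of which touch a common block. Color the sets with at most $N^{8\delta}$ colors so that two sets differ whenever their batches, possibly equal, touch a common block.

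Create one selector per batch. Its list holds the colors of the sets $S$ in the batch, and it is adjacent to all rows of the corresponding sets $\hat S$. The list of a row $u$ holds the colors of the sets touching its block, and its demand is $|L(u)|-d(u)$; if this is negative, reject the subinstance. Try all selector demands for which the sum of the types, weighted by the demands, is $(|U|,\sum_ud(u))$. This takes time $2^{o(N)}$.

A coloring of the selectors picks a subfamily $\mathcal M\subseteq\mathcal F$. Suppose a neighbor of $u$ takes the color of a set $S$ in its batch, and this color lies in $L(u)$. By the choice of colors, $S$ itself touches the block of $u$. It is the only set of its batch to do so, and therefore $u\in\hat S$. Thus $u$ loses exactly one color for each $S\in\mathcal M$ with $u\in\hat S$. The coloring extends to the rows if and only if $\sum_{S\in\mathcal M}\one_{\hat S}\le d$. By the condition on types and Lemma~\ref{l:comp}, this happens exactly when $\mathcal M$ is an exact cover. Every exact cover meets the condition on types.
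\end{proof}

\section{Removing the lists}\label{s:nolist}

Let $s=a-2b\ge1$. Split the palette into $F_0=\{f_1,\dots,f_b\}$, $F_1=\{g_1,\dots,g_b\}$ and $P=\{1,\dots,s\}$. For $A\subseteq P$, let $\pi_A$ be the cyclic order
\[
f_1,\dots,f_b,\quad A\text{ in increasing order},\quad g_1,\dots,g_b,\quad P\setminus A\text{ in decreasing order}.
\]
Choose a family $\mathcal A$ of $O(\log a)$ subsets of $P$ that contains $\emptyset$, $P$ and $P\setminus\{1\}$ and separates every two elements of $P$. Binary digits provide such a family. For $z\in P$ put
\[
X_z=(F_0\setminus\{f_1\})\cup\{z\},\qquad Y_z=(F_1\setminus\{g_b\})\cup\{z\}.
\]
Let $H$ be the subgraph of $KG_{a,b}$ induced by these sets and all arcs of the orders $\pi_A$, $A\in\mathcal A$. It has $O(a\log a)$ vertices.

\begin{lemma}\label{l:rigid}
Up to a permutation of the palette, the only ($a$:$b$)-coloring of $H$ assigns to every vertex $X$ the set $X$.
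\end{lemma}
\begin{proof}
Fix a coloring. The $a$ arcs of $\pi_A$ carry $ab$ colors, counted with multiplicity. By Lemma~\ref{l:kat}, each color appears on exactly those arcs that pass through one point, its \emph{center} in $\pi_A$. We first show that the center does not depend on $A$. Since $F_0$ and $F_1$ are arcs of every order, all centers of a color lie in the same one of $F_0,F_1,P$.

For $z\in P$, every order has two arcs with endpoint $z$. One runs toward $F_0$ and lies in $F_0\cup\{1,\dots,z\}$. The other runs toward $F_1$ and lies in $F_1\cup\{z,\dots,s\}$. A color with centers $z<z'$ in $P$ would thus appear on two disjoint arcs, which is impossible.

Now let $A'\subseteq A$ and $1\le i<b$. The arc of $\pi_A$ ending at $f_i$ and the arc of $\pi_{A'}$ starting at $f_{i+1}$ are contained, respectively, in the disjoint sets
\[
\{g_{i+1},\dots,g_b\}\cup(P\setminus A)\cup\{f_1,\dots,f_i\}
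\quad\text{and}\quad
\{f_{i+1},\dots,f_b\}\cup A'\cup\{g_1,\dots,g_i\}.
\]
So are the arc of $\pi_A$ starting at $g_{i+1}$ and the arc of $\pi_{A'}$ ending at $g_i$. Consequently, as $A$ grows, the index of a center in $F_0$ cannot decrease, and the index of a center in $F_1$ cannot increase.

Let $x_A(z)$ count the colors with center $z$ in $\pi_A$. Every arc has weight $b$, so $x_A$ agrees on points that are $b$ positions apart. In particular $x_A(f_i)=x_A(g_i)$ for $A\in\{\emptyset,P\}$. Therefore
\[
\sum_ii\,x_\emptyset(f_i)\le\sum_ii\,x_P(f_i)=\sum_ii\,x_P(g_i)\le\sum_ii\,x_\emptyset(g_i)=\sum_ii\,x_\emptyset(f_i).
\]
Equality holds throughout, so each color has the same center in $\pi_\emptyset$ and $\pi_P$. By monotonicity it has that center in every $\pi_A$. Write $x$ for the common function $x_A$.

In $\pi_{P\setminus\{1\}}$ the points $g_{i+1}$ and $f_i$ are $b$ positions apart. Hence $x(g_{i+1})=x(f_i)=x(g_i)$, and $x=1$ on the arc $F_1$. By periodicity $x=1$ everywhere. Rename every color by its center; then every arc is colored by itself.

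Finally, the arcs disjoint from $X_z$ cover its complement. Indeed, they include $F_1$ and $\{g_2,\dots,g_b,f_1\}$. For $z'\in P\setminus\{z\}$ they also include the arc from $z'$ toward $F_1$ in an order $\pi_A$ where $A$ separates $z$ from $z'$. So $X_z$ is colored by itself. The argument for $Y_z$ is symmetric.
\end{proof}

Write $b=hs+r$ with $h\ge0$ and $1\le r\le s$.

\begin{lemma}\label{l:nolist}
Let $(G,L,\beta)$ be a nonuniform instance with $p\le\min(b,s)$ colors. Suppose that $V(G)=V_0\uplus V_1$, where $V_1$ is independent and $G[V_0]$ has $e$ edges. If $e>0$, assume also that $p\le r$. Then one can construct, in time $\poly(|V(G)|,a)$, an equivalent instance of \AB{} with $|V(G)|+O(ea/s+a\log a)$ vertices.
\end{lemma}
\begin{proof}
Identify the $p$ colors with $1,\dots,p\in P$, and add $H$ to $G$. By Lemma~\ref{l:rigid} we may regard $H$ as precolored. Consider a vertex $v$ of demand $\beta\le p\le b$.
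\begin{itemize}
\item If $v\in V_0$, join it to $F_1$, to the arc $\{g_{\beta+1},\dots,g_b,f_1,\dots,f_\beta\}$ of $\pi_P$, and to all $Y_z$ with $z\notin L(v)$. The colors left for $v$ are $L(v)$ and $b-\beta$ colors of $F_0$.
\item If $v\in V_1$, join it to $F_0$, to the arc $\{g_{b-\beta+1},\dots,g_b,f_1,\dots,f_{b-\beta}\}$, and to all $X_z$ with $z\notin L(v)$. The colors left are $L(v)$ and $b-\beta$ colors of $F_1$.
\end{itemize}
Thus $v$ must take at least $\beta$ colors from $L(v)$. Conversely, any $\beta$ colors of $L(v)$ can be completed from $F_0$ or $F_1$ without creating a conflict between $V_0$ and $V_1$. This settles the case $e=0$.

Replace each edge $uv$ inside $V_0$ by a path $u,u',\dots,v',v$ with $2h+1$ edges between $u'$ and $v'$. Join $u'$ and $v'$ to $F_0$ and to all $X_z$ with $z>r$. This confines them to $\Lambda=F_1\cup\{1,\dots,r\}$. By Lemma~\ref{l:walk}, their color sets have a union of size at least $2b-hs=|\Lambda|$. So each of the colors $1,\dots,r$ appears on $u'$ or $v'$, and cannot appear on both $u$ and $v$.

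Conversely, suppose that $u$ and $v$ have disjoint sets of colors in $\{1,\dots,r\}$, and that their other colors lie in $F_0$. Since $2r\le|\Lambda|$, these two sets extend to disjoint $r$-element sets $M_u,M_v\subseteq\Lambda$. Color $u'$ with $\Lambda\setminus M_u$ and $v'$ with $\Lambda\setminus M_v$. These sets share $b-r=hs$ colors, so Lemma~\ref{l:walk} colors the rest of the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ratio}]
Let $k$ be the denominator of $\rho$. Let $b$ be the largest multiple of $k$ not exceeding $N/\log^3N$, and put $a=\rho b$. Apply Lemma~\ref{l:sparse}, whose constant we denote by $2\delta$. It covers all formulas of length at most $N^{1+\delta}$.

Both $b$ and $s$ are multiples of $b/k$, so $r\ge b/k\ge b^{1-2\delta}$. Also $a/s=O(1)$. Lemma~\ref{l:nolist} therefore turns the $2^{o(N)}$ nonuniform instances into instances of \AB{} with
\[
n\le\frac{(2+\eps)N}{\log b}+O\Bigl(\frac N{b^{2\delta}}+b\log b\Bigr)=(2+\eps+o(1))\frac N{\log N}.
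\]
Both $b$ and $n$ tend to infinity and are at most $N$. So either of the assumed algorithms solves each instance in time $N^{(c+o(1))n}\poly(N)\le2^{((2+\eps)c+o(1))N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mu}]
Necessarily $\gamma<1$. Apply Lemma~\ref{l:bip} with $\delta=\gamma/20$. Put $n=\lceil KN/\log N\rceil$, where the constant $K$ is large enough that all its instances have at most $n/2$ vertices. They use at most $N^{8\delta}\le n^\gamma\le\mu$ colors. Lemma~\ref{l:nolist}, with $a=a(n)$, $b=b(n)$ and $e=0$, adds $O(a\log a)=o(n)$ vertices. Pad each graph to $n$ vertices with isolated ones. The assumed algorithm solves each of the $2^{o(N)}$ instances in time $2^{o(n\log n)}=2^{o(N)}$.
\end{proof}

\end{document}
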